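\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sch}{\mathfrak{S}}

\begin{document}

\title[Giambelli's Formula from Euler's Identity]{Giambelli's Formula and Monk's Rule for Peterson Varieties from Euler's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $S^1$-equivariant cohomology of a Peterson variety has a basis of Peterson Schubert classes indexed by Coxeter elements. Drellich found Giambelli's formula for these classes and proved it one Lie type at a time. Goldin-Singh gave a uniform proof using Klyachko's work on the permutohedral variety. This paper derives the formula, for every Coxeter element in every Lie type, from Euler's identity for homogeneous polynomials and the invertibility of Cartan matrices. Monk's rule follows in a few lines.
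\end{abstract}

\keywords{Peterson variety, equivariant cohomology, Giambelli's formula, Monk's rule, divided differences}

\maketitle

\section{Introduction}
\noindent
Two rules govern the Schubert calculus of a flag variety $G/B$. Monk's rule multiplies a Schubert class by a divisor class, and Giambelli's formula writes a Schubert class as a polynomial in divisor classes. This paper gives short proofs of both rules for the Peterson variety
$$Pet=\Big\{gB\in G/B : Ad(g^{-1})N_0\in \mathfrak b\oplus\bigoplus_{\alpha\in\Delta}\mathfrak g_{-\alpha}\Big\}.$$
Here $\Delta$ is the set of simple roots and $N_0$ is a sum of non-zero root vectors, one for each simple root.

\medskip\noindent
This variety first arose in work of Peterson, Kostant \cite{Kostant}, and Rietsch \cite{Rietsch} on quantum cohomology. A one-dimensional torus $S^1$ acts on it, and each equivariant Schubert class $\sigma_v$ restricts to a {\bf Peterson Schubert class} $p_v\in H^*_{S^1}(Pet)$. In type $A$, Monk's rule for these classes is due to Harada-Tymoczko \cite{Monk} and Giambelli's formula to Bayegan-Harada \cite{Giambelli}. Drellich established both in all Lie types \cite{Drellich}. Her proof of Giambelli's formula uses excited Young diagrams in the classical types and a computer in type $E$, and she suggested that a uniform proof should exist.

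\medskip\noindent
Goldin-Singh found such a proof and extended the formula to all Coxeter elements \cite{GS}. They start from Klyachko's formula for the restriction of a Schubert class to the permutohedral variety $Perm$ \cite{Klyachko85,Klyachko95}, whose proof is reproduced in \cite[Section 8]{NT}. They move it to $Pet$ by the isomorphism $H^*(Pet)\cong H^*(Perm)^W$ of Abe-Horiguchi-Masuda-Murai-Sato \cite{AHMMS}, and then lift it to equivariant cohomology. Their introduction also records a variant, due to a referee, which combines the same two theorems with a lemma of Drellich. We use neither theorem, and no result of \cite{Drellich}.

\subsection{Main results}
For $K\subseteq\Delta$ let $W_K$ be the corresponding parabolic subgroup of the Weyl group and let $w_K$ be its longest element. A {\bf Coxeter element} of $W_K$ is a product, in any order, of the simple reflections indexed by $K$, each taken once. Fix any Coxeter element $v_K$ for each $K$, and write $\R(v)$ for the set of reduced words of $v$.

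\medskip\noindent
{\bf Theorem} (Giambelli's formula) {\it For every $K\subseteq\Delta$,
$$\frac{|K|!}{|\R(v_K)|}\cdot p_{v_K}=\prod_{i\in K}p_{s_i}.$$}

\noindent
The set $K$ need not be connected. Drellich's three constants $|K|!$, $|K|!/2$, and $|K|!/3$ are recovered in Corollary \ref{cor:by type}.

\medskip\noindent
{\bf Theorem} (Monk's rule) {\it For every $i\in\Delta$ and $K\subseteq\Delta$,
$$p_{s_i}\cdot p_{v_K}=p_{s_i}(w_K)\cdot p_{v_K}+\sum_{\substack{K\subset J\subseteq\Delta\\ |J|=|K|+1}}c_{i,K}^J\cdot p_{v_J},$$
where $c_{i,K}^J=(p_{s_i}(w_J)-p_{s_i}(w_K))\cdot\frac{p_{v_K}(w_J)}{p_{v_J}(w_J)}$ is a non-negative rational number.}

\subsection{Proof techniques}
Write polynomials in terms of the fundamental weights $\varpi_i$. The divided difference $\partial_i$ then agrees with the partial derivative $\partial/\partial\varpi_i$ up to a multiple of $\alpha_i$. The product $\varpi_i\alpha_i$ vanishes on $Pet$ modulo the equivariant parameter $t$. So on $Pet$, modulo $t$, Euler's identity for a polynomial $F$ of degree $d$ reads
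$$d\cdot F=\sum_i\varpi_i\,\partial_iF.$$
For a Schubert class this is the recursion that builds reduced words one letter at a time. It gives Giambelli's formula modulo $t$, and the error term vanishes at too many fixed points to be non-zero.

\medskip\noindent
The plan of first working modulo $t$ is that of Goldin-Singh, and Proposition \ref{prop:klyachko} is Klyachko's formula read on $Pet$. What we contribute is its derivation from Euler's identity, which we have not seen elsewhere, and a proof of the lifting step that needs no geometry. The closest ideas we know are in type $A$. Hamaker-Pechenik-Speyer-Weigandt prove Macdonald's reduced word identity by differentiating Schubert polynomials \cite{HPSW}, and Gaetz-Goldin-Knutson recover a specialization of Klyachko's formula by exponentiating derivations \cite{GGK}.

\medskip\noindent
The quadratic relations of Lemma \ref{lem:quadratic} are due to Harada-Horiguchi-Masuda \cite{HHM}. They deduced them from Drellich's formulas, so we check them directly. Gui-Jia-Yu-Zhang-Zhu use these relations to multiply square-free monomials \cite{GJYZZ}, as we do in Lemma \ref{lem:straighten}. Our arguments by triangular evaluation at fixed points follow \cite{Monk,Drellich}.

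\subsection{Structure of the paper}
Section 2 fixes notation and states the standard results we use. Section 3 shows that the square-free monomials in the classes $p_{s_i}$ are a basis of the ring these classes generate. We prove Giambelli's formula in Section 4 and deduce Monk's rule in Section 5.

\section{Peterson Varieties and Schubert Classes}
\noindent
Let $G$ be a complex reductive group with maximal torus and Borel subgroup $T\subseteq B$ and Weyl group $W$. Neither $G/B$ nor $Pet$ changes when we divide by the center, so we take $G$ to be of adjoint type. We identify $\Delta=\{\alpha_1,\dots,\alpha_n\}$ with $\{1,\dots,n\}$. The fundamental weights $\varpi_j$ and the Cartan matrix $(a_{ij})$ satisfy
$$\alpha_i=\sum_j a_{ij}\varpi_j,\qquad s_i(\varpi_j)=\varpi_j-\delta_{ij}\alpha_i.$$
We use the following standard facts about a subset $K\subseteq\Delta$.
\begin{itemize}
\item The matrix $(a_{ij})_{i,j\in K}$ is invertible.
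\item If $i\in K$ then $-w_K(\alpha_i)$ is a simple root.
\item A reduced word for $w_K$ uses exactly the letters of $K$. If $K\subseteq J$, it extends on the right to a reduced word for $w_J$.
\item Every reduced word for $v_K$ uses each letter of $K$ once and no other letter.
\end{itemize}
Cohomology has complex coefficients, and {\bf degree} means half the cohomological degree.

\subsection{The $S^1$ action}
The torus $S^1=\{z\in T:\alpha_1(z)=\dots=\alpha_n(z)\}$ preserves $Pet$, and its fixed points there are the points $w_KB$ for $K\subseteq\Delta$ \cite[Lemma 5.1 and Proposition 5.8]{Pinball}. Restriction from $T$ to $S^1$ is the homomorphism
$$\pi:H_T^*(pt)=\C[\alpha_1,\dots,\alpha_n]\to H^*_{S^1}(pt)=\C[t],\qquad\alpha_i\mapsto t.$$
The Peterson variety is paved by affine cells, one of dimension $|K|$ for each $K\subseteq\Delta$ \cite{Precup}. Hence $H^*_{S^1}(Pet)$ is a free $\C[t]$-module with $\binom nd$ generators of degree $d$, and by the localization theorem it embeds in $\bigoplus_K\C[t]$. As in \cite{Drellich} we regard a class $f$ as the tuple of its values $f(w_K)$. Apart from this identification, the paving is used only in Corollary \ref{cor:basis}.

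\subsection{Billey's formula}
The Schubert classes $\sigma_v$, of degree $\ell(v)$, are a basis of $H_T^*(G/B)$ over $H^*_T(pt)$. Their images $\bar\sigma_v$ in ordinary cohomology are a basis of $H^*(G/B)$. Given a reduced word $w=s_{b_1}\cdots s_{b_m}$, define the positive roots $r_k=s_{b_1}\cdots s_{b_{k-1}}(\alpha_{b_k})$. Billey's formula \cite{Billey} states that
\begin{equation}\label{eq:billey}
\sigma_v(w)=\sum r_{k_1}\cdots r_{k_{\ell(v)}},
\end{equation}
summed over all $k_1<\dots<k_{\ell(v)}$ for which $s_{b_{k_1}}\cdots s_{b_{k_{\ell(v)}}}=v$. The Peterson Schubert class $p_v$ has values $p_v(w_J)=\pi(\sigma_v(w_J))$. We abbreviate $p_{s_i}$ to $p_i$.

\begin{Lemma}\label{lem:values}
Let $J,K\subseteq\Delta$ and $i\in\Delta$.
\begin{enumerate}
\item If $K\not\subseteq J$ then $p_{v_K}(w_J)=0$. In particular $p_i(w_J)=0$ for $i\notin J$.
\item If $i\in J$ then $p_i(w_J)$ is a positive multiple of $t$.
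\item If $K\subseteq J$ then $p_i(w_J)-p_i(w_K)$ is a non-negative multiple of $t$.
\item $p_i(w_J)=\pi(\varpi_i-w_J\varpi_i)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (1) the sum \eqref{eq:billey} is empty. For $v=s_i$ that sum is $\sum_{b_k=i}r_k$, and each $\pi(r_k)$ is a positive multiple of $t$. This gives (2), and it gives (3) on extending a reduced word for $w_K$ to one for $w_J$. For (4), the sum telescopes:
$$\varpi_i-w\varpi_i=\sum_{k=1}^m s_{b_1}\cdots s_{b_{k-1}}(\varpi_i-s_{b_k}\varpi_i)=\sum_{b_k=i}r_k.\qedhere$$
\end{proof}

\subsection{Divided differences}
For $F\in\C[\varpi_1,\dots,\varpi_n]$ set $\partial_iF=(F-s_iF)/\alpha_i$. We need the classical description of the Schubert classes in ordinary cohomology.

\begin{Proposition}[Bernstein-Gelfand-Gelfand \cite{BGG}, Demazure \cite{Demazure}]\label{prop:bgg}
There are homogeneous polynomials $\Sch_v\in\C[\varpi_1,\dots,\varpi_n]$ of degree $\ell(v)$, for $v\in W$, such that $\Sch_v(\bar\sigma_{s_1},\dots,\bar\sigma_{s_n})=\bar\sigma_v$ and
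$$\partial_i\Sch_v=\begin{cases}\Sch_{vs_i}&\text{if }\ell(vs_i)<\ell(v),\\ 0&\text{otherwise.}\end{cases}$$
\end{Proposition}

\noindent
{\bf Notation} We write $F(p)$ for the class obtained from $F$ by substituting $p_j$ for $\varpi_j$ for all $j$. For example $\alpha_i(p)=\sum_ja_{ij}p_j$.

\section{Square-free Monomials as a Basis}
\noindent
Let $A$ be the graded subring of $H^*_{S^1}(Pet)$ generated over $\C[t]$ by $p_1,\dots,p_n$. For $K\subseteq\Delta$ put $P_K=\prod_{i\in K}p_i$. By Lemma \ref{lem:values},
\begin{equation}\label{eq:support}
P_K(w_J)\neq0\quad\text{if and only if}\quad K\subseteq J.
\end{equation}

\begin{Theorem}\label{thm:monomials}
The classes $P_K$ are a basis of $A$ over $\C[t]$. If $f\in A$ is homogeneous of degree $d$ and $f(w_J)=0$ whenever $|J|\le d$, then $f=0$.
\end{Theorem}

\noindent
Two lemmas show how to remove squares from a monomial.

\begin{Lemma}\label{lem:quadratic}
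For each $i$ we have $p_i\cdot\alpha_i(p)=2t\cdot p_i$.
\end{Lemma}
\begin{proof}
Evaluate at $w_J$. If $i\notin J$ both sides are zero. If $i\in J$ then Lemma \ref{lem:values}(4) shows that $\alpha_i(p)$ takes the value $\pi(\alpha_i-w_J\alpha_i)$. This is $2t$, since $\alpha_i$ and $-w_J\alpha_i$ are simple roots.
\end{proof}

\begin{Lemma}\label{lem:straighten}
Each product $p_iP_K$ is a rational linear combination of $tP_K$ and the classes $P_{K\cup\{j\}}$ with $j\notin K$.
\end{Lemma}
\begin{proof}
If $i\notin K$ then $p_iP_K=P_{K\cup\{i\}}$. For each $k\in K$ the class $p_k$ is a factor of $P_K$, so Lemma \ref{lem:quadratic} gives
$$\sum_{j\in K}a_{kj}\cdot p_jP_K=2tP_K-\sum_{j\notin K}a_{kj}P_{K\cup\{j\}}.$$
The matrix $(a_{kj})_{k,j\in K}$ is invertible, so these equations can be solved for the products $p_iP_K$ with $i\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monomials}]
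The $\C[t]$-span of the $P_K$ contains $P_\emptyset=1$, and by Lemma \ref{lem:straighten} it is closed under multiplication by each $p_i$. So it equals $A$.

Suppose $f=\sum_Kc_KP_K$ where the $c_K\in\C[t]$ are not all zero, and choose $J$ minimal under inclusion with $c_J\ne0$. By \eqref{eq:support} we have $f(w_J)=c_JP_J(w_J)\neq0$. Thus the $P_K$ are linearly independent. If $f$ is homogeneous of degree $d$ then $|J|\le d$, which proves the second claim.
\end{proof}

\section{Giambelli's Formula}

\begin{Theorem}[Giambelli's formula]\label{thm:giambelli}
For every $K\subseteq\Delta$ and every Coxeter element $v_K$ of $W_K$,
$$\frac{|K|!}{|\R(v_K)|}\cdot p_{v_K}=P_K.$$
\end{Theorem}

\noindent
In this section $\equiv$ denotes congruence in $A$ modulo the ideal $tA$. The first lemma lets us compute with polynomials.

\begin{Lemma}\label{lem:polynomial}
Every $p_v$ lies in $A$, and $p_v\equiv\Sch_v(p)$.
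\end{Lemma}
\begin{proof}
In $H_T^*(G/B)$ expand
$$\sigma_v-\Sch_v(\sigma_{s_1},\dots,\sigma_{s_n})=\sum_{\ell(u)\le\ell(v)}c_u\sigma_u,$$
with $c_u\in H_T^*(pt)$ homogeneous of degree $\ell(v)-\ell(u)$. The left side maps to zero in $H^*(G/B)$, so $c_u=0$ when $\ell(u)=\ell(v)$. Now restrict to $Pet$. Each remaining $\pi(c_u)$ is divisible by $t$, and the corresponding $p_u$ lies in $A$ by induction on length.
\end{proof}

\noindent
The second lemma is the main step.

\begin{Lemma}\label{lem:euler}
If $F\in\C[\varpi_1,\dots,\varpi_n]$ is homogeneous of degree $d$ then
$$d\cdot F(p)\equiv\sum_{i=1}^np_i\cdot(\partial_iF)(p).$$
\end{Lemma}
\begin{proof}
The reflection $s_i$ replaces the variable $\varpi_i$ by $\varpi_i-\alpha_i$ and fixes the other variables. By Taylor's formula
$$s_iF=F-\alpha_i\frac{\partial F}{\partial\varpi_i}+\alpha_i^2F_i$$
for some polynomial $F_i$, so $\partial F/\partial\varpi_i=\partial_iF+\alpha_iF_i$. Euler's identity becomes
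$$d\cdot F=\sum_i\varpi_i\frac{\partial F}{\partial\varpi_i}=\sum_i\varpi_i\,\partial_iF+\sum_i\varpi_i\alpha_iF_i.$$
Substitute $p_j$ for $\varpi_j$. By Lemma \ref{lem:quadratic} the last sum lands in $tA$.
\end{proof}

\begin{Proposition}\label{prop:klyachko}
If $v\in W$ has length $\ell$ then
$$\ell!\cdot p_v\equiv\sum_{(b_1,\dots,b_\ell)\in\R(v)}p_{b_1}\cdots p_{b_\ell}.$$
\end{Proposition}
\begin{proof}
Both sides are $1$ when $\ell=0$. For $\ell>0$ apply Lemma \ref{lem:euler} to $F=\Sch_v$. By Proposition \ref{prop:bgg} and Lemma \ref{lem:polynomial},
$$\ell\cdot p_v\equiv\sum_{i\,:\,\ell(vs_i)<\ell}p_{vs_i}\cdot p_i.$$
Multiply by $(\ell-1)!$ and use induction. The reduced words for $v$ are obtained, once each, by choosing $i$ with $\ell(vs_i)<\ell$ and appending $i$ to a reduced word for $vs_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:giambelli}]
We may assume $K\neq\emptyset$. Every reduced word for $v_K$ contributes the same monomial $P_K$ to Proposition \ref{prop:klyachko}. Therefore
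$$|K|!\cdot p_{v_K}-|\R(v_K)|\cdot P_K=t\cdot f$$
for some $f\in A$, homogeneous of degree $|K|-1$. If $|J|\le|K|-1$ then $K\not\subseteq J$, so both terms on the left vanish at $w_J$, and hence $f(w_J)=0$. Theorem \ref{thm:monomials} gives $f=0$.
\end{proof}

\noindent
To recover the statement by Lie type we make Drellich's choice of Coxeter elements. If $K$ is connected, number its nodes $1,\dots,m$ in the standard (Bourbaki) way for its own Lie type and take $v_K=s_1s_2\cdots s_m$. In general take the product of these elements over the connected components of $K$.

\begin{Corollary}\label{cor:by type}
With this choice, if $K$ is connected then $P_K=C_K\cdot p_{v_K}$ where
$$C_K=\begin{cases}|K|!&\text{in types }A,B,C,F,G,\\ |K|!/2&\text{in type }D,\\ |K|!/3&\text{in type }E.\end{cases}$$
If $K$ has connected components $K_1,\dots,K_r$ then $p_{v_K}=p_{v_{K_1}}\cdots p_{v_{K_r}}$, so $P_K=C_{K_1}\cdots C_{K_r}\cdot p_{v_K}$.
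\end{Corollary}
\begin{proof}
No letter of $v_K$ repeats, so its reduced words differ only by commutations. For connected $K$ they are thus the orderings of $K$ in which any two adjacent nodes appear in increasing order. A path numbered from one end has one such ordering. In type $D$ the nodes $m-1$ and $m$ come last in either order, giving two. In type $E$ the node $2$ goes before, between, or after the nodes $1,3$, and these are followed by $4,\dots,m$, giving three.

For general $K$ the reduced words are the shuffles of reduced words for the $v_{K_j}$. So $|\R(v_K)|/|K|!=\prod_j|\R(v_{K_j})|/|K_j|!$, and Theorem \ref{thm:giambelli} gives the product formula.
\end{proof}

\begin{Example}
In type $E_8$, solving the equations $\sum_ja_{ij}p_j(w_\Delta)=2t$ gives
$$(p_1(w_\Delta),\dots,p_8(w_\Delta))=(92,136,182,270,220,168,114,58)\cdot t.$$
Multiplying these values and dividing by $8!/3$ gives $p_{v_\Delta}(w_\Delta)=11179629901440\,t^8$, the value found by computer in \cite{Drellich}.
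\end{Example}

\begin{Example}
For elements with a repeated letter, the congruence of Proposition \ref{prop:klyachko} need not be an equality. In type $A_2$ take $v=s_1s_2s_1$. At $w_\Delta$ the left side is $6\cdot2t^3$ and the right side is $2\cdot(2t)^3$.
\end{Example}

\section{Monk's Formula}
\noindent
We return to an arbitrary choice of Coxeter elements. Giambelli's formula says that $p_{v_K}$ is a positive rational multiple of $P_K$, so the results of Section 3 carry over to the classes $p_{v_K}$.

\begin{Theorem}[Monk's rule]\label{thm:monk}
For every $i\in\Delta$ and $K\subseteq\Delta$,
$$p_i\cdot p_{v_K}=p_i(w_K)\cdot p_{v_K}+\sum_{\substack{K\subset J\subseteq\Delta\\ |J|=|K|+1}}c_{i,K}^J\cdot p_{v_J},$$
where the $c_{i,K}^J$ are non-negative rational numbers given by
$$c_{i,K}^J=(p_i(w_J)-p_i(w_K))\cdot\frac{p_{v_K}(w_J)}{p_{v_J}(w_J)}.$$
\end{Theorem}
\begin{proof}
Rescaling Lemma \ref{lem:straighten} gives rational numbers $c$ and $c_{i,K}^J$ with
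$$p_i\cdot p_{v_K}=ct\cdot p_{v_K}+\sum_Jc_{i,K}^J\cdot p_{v_J},$$
where $J$ runs over the sets in the statement. By \eqref{eq:support}, evaluating at $w_K$ kills the sum and gives $ct=p_i(w_K)$. Evaluating at one of the points $w_J$ leaves one term of the sum and gives the formula for $c_{i,K}^J$. By Lemma \ref{lem:values} the first factor in that formula is a non-negative multiple of $t$ and the second is a positive multiple of $t^{-1}$.
\end{proof}

\begin{Corollary}\label{cor:basis}
The classes $p_{v_K}$ are a basis of $H^*_{S^1}(Pet)$ over $\C[t]$, and $p_1,\dots,p_n$ generate it as a $\C[t]$-algebra.
\end{Corollary}
\begin{proof}
By Theorems \ref{thm:monomials} and \ref{thm:giambelli} the $p_{v_K}$ are a basis of $A$. So $A$ and $H^*_{S^1}(Pet)$ are both free with $\binom nd$ generators of degree $d$. They have the same finite dimension in each degree and one contains the other, so they are equal.
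\end{proof}

\begin{Example}
In type $B_3$, with $\alpha_3$ short, let $K=\{2,3\}$, $v_K=s_2s_3$, and $v_\Delta=s_1s_2s_3$. The equations in the proof of Lemma \ref{lem:straighten} are
$$(2p_2-2p_3)P_K=2tP_K+P_\Delta,\qquad(2p_3-p_2)P_K=2tP_K.$$
Hence $p_3P_K=3tP_K+\frac12P_\Delta$. Since $P_K=2p_{v_K}$ and $P_\Delta=6p_{v_\Delta}$, we get
$$p_3\cdot p_{v_K}=3t\cdot p_{v_K}+\tfrac32\cdot p_{v_\Delta}.$$
So non-integral coefficients also occur outside types $D$ and $E$, contrary to a conjecture in \cite[Section 4]{Drellich}.
\end{Example}

\end{document}
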